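\documentclass[aps,prd]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Rigid rotation and closed timelike curves without cylindrical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The van Stockum and G\"odel spacetimes, the classic examples of {\it closed timelike curves} (CTCs) produced by rotation, consist of dust turning rigidly about an axis of cylindrical symmetry. We show that no spatial symmetry is needed. There is a universal constant $C$ such that rigidly rotating dust of non-negative density, of any shape and with any cosmological constant, either satisfies $|\omega|R\leq C$ everywhere or has a CTC through every pair of events. Here $\omega$ is the vorticity and $R$ is the rest-frame distance to the edge of the dust. Consequently, every geodesically complete spacetime filled with rigidly rotating dust violates chronology everywhere. Null completeness is enough if the density is bounded above or bounded away from zero. We also derive an integral criterion for bodies of arbitrary shape, which reproduces the critical radii of van Stockum and G\"odel exactly. The conclusion for complete spacetimes fails for negative density, for shearing dust and in five dimensions.
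\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Newtonian physics the motion of matter has no bearing on the order of events. In general relativity rotating matter drags the light cones with it, and may tilt them so far that an observer can return to an event in his or her own past. This happens in the dust cylinders of Lanczos and van Stockum \cite{Lanczos,Stockum,Tipler} and in G\"odel's universe \cite{Godel}. In his review of the subject, Lobo \cite{Lobo} singles out two recurring features of the solutions with {\it closed timelike curves} (CTCs): rotation with cylindrical symmetry, and violation of the energy conditions.

In the rotating examples, the CTCs are found by checking the sign of $g_{\phi\phi}$ in an explicit metric. This leaves open whether they are a consequence of the rotation or a peculiarity of very symmetric solutions. The studies of Bonnor's dust cloud \cite{Collas} and of stationary $(2+1)$-dimensional spacetimes \cite{Raeymaekers} also rely on an axis of symmetry. Yet rigidly rotating dust need have no such axis. For instance, Ehlers showed that a dust solution of this kind can be generated locally from every static vacuum field \cite{Stephani}.

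Several general results are available without spatial symmetry. Harris \cite{Harris2} characterized the causal properties of a stationary spacetime through the travel time of light around loops, without imposing field equations. Garfinkle and Harris \cite{GH} showed that completeness and global hyperbolicity force the Ricci curvature to fall off. Minguzzi \cite{Minguzzi} proved that a chronological spacetime without null lines is stably causal. None of these results decides whether a rotating dust universe can avoid CTCs, for example by having a density which is small in large regions. That is the question treated here.

By a {\it rigid dust spacetime} we mean a smooth, connected, four-dimensional solution of
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\rho\,u_\mu u_\nu\,,\qquad \rho\geq0\,,
\label{EFE}
\end{equation}
in which the four-velocity $u$ is a unit timelike Killing field with complete orbits. The particles thus fall freely, keep their mutual distances, and exist for all time. The spacetime may be the interior of a body, and nothing is assumed about an exterior. Shear-free dust cannot both expand and rotate \cite{Ellis}, so where the density and the vorticity are nonzero, the Killing property follows from the absence of shear. Completeness of the orbits is automatic if the spacetime is timelike or null geodesically complete (Lemma 1 of Ref.~\cite{GH}).

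Let $\omega$ be the vorticity vector. For an event $p$, let $R(p)$ be the supremum of the lengths $r$ such that every geodesic leaving $p$ orthogonally to $u$ can be continued to length $r$. This is the rest-frame distance to the edge of the dust or to a singularity. A spacetime is {\it chronological} if it has no CTC, and {\it totally vicious} if every event can be reached from every event by a future-directed timelike curve. Our main results are the following.

\medskip
\noindent{\bf Theorem 1.} {\it There is a constant $C$, independent of the solution and of $\Lambda$, such that a rigid dust spacetime in which $|\omega|R>C$ at a single event is totally vicious. If the total energy density $\rho+\Lambda/8\pi$ is non-negative, one may take $C=\sqrt{2\pi^2+3}\approx4.77$.}

\medskip
\noindent{\bf Theorem 2.} {\it A geodesically complete rigid dust spacetime with $\omega\not\equiv0$ is totally vicious. Full geodesic completeness may be replaced by either of the following conditions:}
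\begin{enumerate}
\item[$(i)$] {\it For one value $v\in(1,\infty]$, all geodesics with speed $v$ relative to the dust are complete.}
\item[$(ii)$] {\it All null geodesics are complete, and either $\sup\rho<\infty$ or $\inf\rho>0$.}
\end{enumerate}

Both the G\"odel universe and the unbounded van Stockum dust satisfy $(i)$ and $(ii)$. The main work lies in the case $\Lambda<0$ with no positive lower bound on $\rho$. There we compare a future and a past light cone by the maximum principle. This idea comes from the splitting theorems of Cheeger and Gromoll \cite{CG} and of Galloway \cite{Galloway}. We use it in a finite region, together with the fact that the field equations do not allow rotating dust to be uniformly dilute.

Units are such that $G=c=1$.

\section{Stationary solutions with rigidly rotating dust}

\subsection{Chronology violation region}

We first recall why one CTC is enough to make the spacetime totally vicious \cite{Carter,Harris2}. Let $\Phi_t$ be the flow of $u$, and write $p\ll q$ if a future-directed timelike curve runs from $p$ to $q$. The relation ``$p\ll\Phi_tq$ for some $t$'' is transitive and holds in both directions for nearby events. By connectedness it holds for all pairs. If $p$ lies on a CTC, then $p\ll\Phi_{-\epsilon}p$ for small $\epsilon>0$, and by iteration $p\ll\Phi_tp$ for every $t$. Given any $q$ and $q'$, we then have $q\ll\Phi_tp\ll\Phi_{t'}p\ll q'$ for suitable $t$ and $t'$.

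It is therefore sufficient to study chronological spacetimes. In a chronological spacetime with a complete timelike Killing field, the orbits form a Hausdorff manifold $\Sigma$, and the spacetime is $\mathbb{R}\times\Sigma$ \cite{Harris1,Harris2}. Since $u=\partial_t$ has unit length, the metric is
\begin{equation}
ds^2=-(dt-A)^2+h\,,
\label{metric}
\end{equation}
where $h$ is a Riemannian metric and $A$ is a one-form on $\Sigma$. Passing to a double cover if necessary, we take $\Sigma$ to be oriented. From now on lengths, distances, balls $B(x,r)$ and differential operators refer to $h$, and vectors on $\Sigma$ are identified with one-forms.

\subsection{Field equations and geodesics}

Put $F=dA$. Up to a sign convention, the vorticity is $\omega=\frac12\curl A$. In a frame consisting of $u$ and vectors $e_i$ orthogonal to it, the spacetime Ricci tensor is
\begin{equation}
\Ric^g(u,u)=\tfrac14F_{ij}F^{ij}\,,\qquad
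\Ric^g(u,e_i)\propto\nabla^jF_{ij}\,,\qquad
\Ric^g_{ij}=\Ric_{ij}+\tfrac12F_{ik}F_j{}^k\,,
\label{KK}
\end{equation}
where $\Ric$ is the Ricci tensor of $h$. As $F_{ik}F_j{}^k=4(|\omega|^2h_{ij}-\omega_i\omega_j)$, Eq.~(\ref{EFE}) gives
\begin{equation}
4\pi\rho=2|\omega|^2+\Lambda\,,\qquad
\curl\omega=0=\dv\omega\,,\qquad
\Ric=2\Lambda h+2\,\omega\otimes\omega\,.
\label{field}
\end{equation}
The product $|\omega|R$ is unchanged by a constant rescaling of the metric. When $\Lambda<0$ we may therefore set $\Lambda=-1$. In that case $\rho\geq0$ means $|\omega|^2\geq1/2$.

Write the tangent of a spacetime geodesic as $Eu+n$, with $n$ orthogonal to $u$. Then $E$ and $|n|$ are constant, and the projection to $\Sigma$ obeys
\begin{equation}
\nabla_nn=2E\,n\times\omega\,.
\label{geodesic}
\end{equation}
The speed relative to the dust is $v=|n|/|E|$. Along a null geodesic, arc length in $\Sigma$ is an affine parameter.

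Geodesics with $E=0$ project to the geodesics of $h$. Hence $R$ is a function on $\Sigma$, namely the radius of the largest ball on which $\exp_x$ is defined. By the Hopf--Rinow argument, the closed balls about $x$ of radius less than $R(x)$ are compact, their points are joined to $x$ by shortest geodesics, and $R(z)\geq R(x)-\dist(x,z)$.

\subsection{The travel time of light}

A light signal guided along a curve $\gamma$ in $\Sigma$ takes the coordinate time
\begin{equation}
T[\gamma]=\len\gamma+\int_\gamma A\,.
\end{equation}
If $T[\gamma]<0$ for a loop, a traveler who follows it at a suitable constant speed below that of light describes a CTC. In a chronological spacetime, $T$ is thus non-negative on loops. It follows that
\begin{equation}
d(x,y)=\inf\{T[\gamma]:\gamma\hbox{ runs from $x$ to $y$}\}
\end{equation}
is finite, with $d(x,x)=0$ and $d(x,y)\leq d(x,z)+d(z,y)$. In particular $d$ is locally Lipschitz. It need be neither symmetric nor positive.

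This already gives a criterion for CTCs. Let $\Omega\subset\Sigma$ be a compact domain with piecewise smooth boundary and unit normal $\nu$, and put $S=d(x,\cdot)$. The triangle inequality gives $dS(X)\leq|X|+A(X)$. So the tangential part of $A-dS$ has norm at most one almost everywhere on $\partial\Omega$. Since $\omega$ is closed, Stokes' theorem yields
\begin{equation}
2\int_\Omega|\omega|^2\,dV=\int_\Omega dA\wedge\omega=\oint_{\partial\Omega}(A-dS)\wedge\omega\,.
\label{stokes}
\end{equation}
We conclude that {\it a rigid dust spacetime of the form (\ref{metric}) is totally vicious if, for some $\Omega$,}
\begin{equation}
2\int_\Omega|\omega|^2\,dV>\oint_{\partial\Omega}|\omega\times\nu|\,d{\rm Area}\,.
\label{criterion}
\end{equation}
Equation (\ref{stokes}) with $\Omega=\Sigma$ also shows that $\Sigma$ is {\it non-compact} whenever $\omega\not\equiv0$.

\subsection{The van Stockum and G\"odel spacetimes}

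In both classic examples $\omega$ is a constant multiple of $dz$. For a finite coaxial cylinder $\Omega$, the ratio of the two sides of (\ref{criterion}) is then $\oint A$ divided by the circumference.

The van Stockum dust has $\Lambda=0$ and
\begin{equation}
A=\omega_0r^2d\phi\,,\qquad
h=e^{-\omega_0^2r^2}(dr^2+dz^2)+r^2d\phi^2\,,\qquad
2\pi\rho=\omega_0^2\,e^{\omega_0^2r^2}\,.
\end{equation}
The ratio is $\omega_0r$, so that (\ref{criterion}) reads $\omega_0r>1$. Along a geodesic, $n_\phi+E\omega_0r^2$ is conserved and $|n_\phi|\leq r|n|$. If $E\neq0$, then $r$ stays bounded and the geodesic is complete. Thus $(i)$ and $(ii)$ hold, although $h$ is incomplete.

The G\"odel universe has $|\omega|=\omega_0$, $4\pi\rho=-\Lambda=\omega_0^2$ and
\begin{equation}
A=\frac{2}{\omega_0}\sinh^2r\,d\phi\,,\qquad
h=\frac{2}{\omega_0^2}\left(dr^2+\sinh^2r\cosh^2r\,d\phi^2\right)+dz^2\,.
\end{equation}
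The ratio is $\sqrt2\tanh r$, so that (\ref{criterion}) reads $r>\ln(1+\sqrt2)$.

These are the known critical radii. Inside them $|A|<1$, so $t$ is a time function and there are no CTCs. The factor $2$ in (\ref{criterion}) therefore cannot be increased.

\section{Large bodies generating CTCs}

In this section the spacetime is chronological and $\omega\not\equiv0$. We prove Theorem 1 by bounding $|\omega|R$.

An {\it upper support} of a function $f$ at $z$ is a function $\varphi$, smooth near $z$, with $\varphi\geq f$ and $\varphi(z)=f(z)$. Let $r=\dist(x,\cdot)<R(x)$. By Eq.~(\ref{field}) and the Laplacian comparison theorem,
\begin{equation}
\Delta r\leq 2/r\quad(\Lambda\geq0)\,,\qquad\Delta r\leq2\coth r\quad(\Lambda=-1)\,.
\label{comparison}
\end{equation}
At cut points these inequalities hold for upper supports of $r$, with an arbitrarily small error. This suffices for the maximum principle \cite{Calabi}, and we use them in that sense.

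\subsection{An upper bound on the vorticity}

The Bochner formula for the harmonic one-form $\omega$ is
\begin{equation}
\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+2\Lambda|\omega|^2+2|\omega|^4\,.
\label{bochner}
\end{equation}
Since $\nabla\omega$ is symmetric and trace-free, $|\nabla\omega|^2\geq\frac32|\nabla|\omega||^2$. So $W=|\omega|^{1/2}$ satisfies, where it is positive,
\begin{equation}
\Delta W\geq W^5+\Lambda W\,.
\label{W}
\end{equation}

Take $\Lambda=-1$ and $b<R(x)$. On $B(x,b)$ define
\begin{equation}
V=cD^{-1/2}\,,\qquad D=\cosh b-\cosh r\,,\qquad
c^4=\tfrac34\sinh^2b+\tfrac14(\cosh b-1)^2\,.
\end{equation}
Equation (\ref{comparison}) gives
\begin{equation}
\Delta V+V\leq cD^{-5/2}\left(\tfrac34\sinh^2b+\tfrac14D^2\right)\leq V^5\,.
\end{equation}
As $V$ diverges at the boundary, $W/V$ attains its maximum $\alpha$. If $\alpha>0$, then at the maximum point $\Delta W\leq\alpha\Delta V$, so that $\alpha^5V^5\leq\alpha V^5$. Hence $W\leq V$, and
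\begin{equation}
|\omega(x)|^2\leq V(x)^4=1+\frac{3}{4\sinh^2(b/2)}\leq1+\frac3{b^2}\,.
\end{equation}
For $\Lambda\geq0$ the same argument applies to $V=(3b^2)^{1/4}(b^2-r^2)^{-1/2}$, for which $\Delta V\leq V^5$. Letting $b\to R$ and restoring the scale, we find
\begin{equation}
|\omega|^2\leq\max(-\Lambda,0)+\frac{3}{R^2}\,.
\label{omegabound}
\end{equation}
Estimates of this type are familiar for stationary vacuum fields \cite{Anderson,Chen}, and for $\Lambda=0$ the equations for $(h,\omega)$ are locally those of a static vacuum field.

Equation (\ref{omegabound}) proves Theorem 1 for $\Lambda\geq0$. For $\Lambda=-1$ it remains to bound $R$. The G\"odel universe has $R=\infty$, so this step must use chronology.

\subsection{Fastest paths and focusing}
\label{sec:fastest}

Call $\sigma$ a {\it fastest path} if $T[\sigma]$ equals $d$ evaluated at its endpoints. Its null lift is then a causal curve whose endpoints cannot be joined by a timelike curve. Such a curve is a null geodesic, and no two of its points other than the two endpoints can be conjugate to each other (Propositions 4.5.10 and 4.5.12 of Ref.~\cite{HE}).

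A fastest path between two given points need not exist, since the curves of a minimizing sequence may become arbitrarily long. However, pieces of bounded length do converge. Let $\gamma_k$ run from $x$ to $z$, with $T[\gamma_k]\to d(x,z)$. Let $\sigma_k$ be final pieces of $\gamma_k$ which start at points $z_k$, have lengths $\ell_k\to\ell$, and lie in a fixed compact set. Parametrize them on $[0,1]$ with constant speed. A subsequence converges uniformly, with weakly convergent derivatives, to a Lipschitz curve $\sigma$ from some point $z'$ to $z$, and $\len\sigma\leq\ell$. Passing to the limit in $T[\gamma_k]\geq d(x,z_k)+\ell_k+\int_{\sigma_k}A$, we get
\begin{equation}
d(x,z)\geq d(x,z')+\ell+\int_\sigma A\geq d(x,z')+T[\sigma]\geq d(x,z')+d(z',z)\geq d(x,z)\,.
\label{chain}
\end{equation}
All these terms are equal. Thus {\it $\sigma$ is a fastest path of length exactly $\ell$, and $d(x,z)=d(x,z')+T[\sigma]$.} Initial pieces are treated in the same way. The field equations play no part in this argument.

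Along a null geodesic with $E=|n|=1$, the expansion $\theta$ of a light cone with vertex at $s=0$ obeys the Raychaudhuri inequality
\begin{equation}
\frac{d\theta}{ds}\leq-\frac12\theta^2-8\pi\rho\,,\qquad \theta\sim\frac2s\quad(s\to0)\,.
\label{ray}
\end{equation}
If $\rho\geq\rho_0>0$, a conjugate point occurs by $s=\pi/\sqrt{4\pi\rho_0}$. Every fastest path then satisfies
\begin{equation}
\len\sigma\leq\frac{\pi}{\sqrt{4\pi\rho_0}}\,.
\label{myers}
\end{equation}
This is the usual Myers-type argument, as in Ref.~\cite{GH}.

For each $\ell<R(x)$ there is a point $y$ with $\dist(x,y)>\ell$, because $\Sigma$ is non-compact. The initial pieces of a minimizing sequence from $x$ to $y$ give a fastest path of length $\ell$. Hence $R\leq\pi/\sqrt{4\pi\rho_0}$. If $\Lambda=-1$ and $\rho+\Lambda/8\pi\geq0$, this says $R^2\leq2\pi^2$. By Eq.~(\ref{omegabound}),
\begin{equation}
|\omega|^2R^2\leq2\pi^2+3\,,
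\end{equation}
which is the explicit part of Theorem 1.

\subsection{Dust of arbitrary density}

Now let $\Lambda=-1$, and assume only $\rho\geq0$. A fastest path might meet almost no matter, so Eq.~(\ref{myers}) is of no use. We shall show that there is always some matter near the path, and that this is enough.

\subsubsection{The density cannot vanish on an open set}

Rigid motions in Einstein spaces are known to be strongly restricted \cite{WE}, and the fact we need has a short proof. Suppose that $\rho=0$, that is $|\omega|^2=1/2$, on an open set. Locally $\omega=d\psi$. Equation (\ref{bochner}) gives $|\nabla\omega|^2=1/2$, and $\nabla_\omega\omega=0$ because $|\omega|$ is constant. The level surfaces of $\psi$, with unit normal $\nu=\omega/|\omega|$, therefore have second fundamental form $\Pi=\nabla\omega/|\omega|$ with constant eigenvalues $\pm1/\sqrt2$.

By Eq.~(\ref{field}), the scalar curvature of $h$ is $-5$ and $\Ric(\nu,\nu)=-1$. The Gauss equation gives the curvature of a level surface as
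\begin{equation}
K=-\tfrac52-\Ric(\nu,\nu)+\det\Pi=-2\,.
\label{gauss}
\end{equation}
On the other hand, $\Ric(\nu,X)=0$ for tangent vectors $X$, so by the Codazzi equation $\Pi$ is divergence-free on the surface. Take an orthonormal eigenframe $e_1,e_2$, and write the surface connection as $D_Xe_1=\xi(X)e_2$. The divergence of $\Pi$ is $\sqrt2\,[\xi(e_1)e_2+\xi(e_2)e_1]$. Thus $\xi=0$ and $K=0$, contradicting Eq.~(\ref{gauss}).

\subsubsection{The density cannot be uniformly small}
\label{sec:density}

{\it There is a universal $a\in(0,1)$ with the following property. If $R(z)\geq4$, there is a point $z_1\in B(z,1)$ such that $\rho\geq a$ on $B(z_1,a)$.}

On $B(z,2)$ we have $R\geq2$, so $|\omega|^2<2$ by Eq.~(\ref{omegabound}). In three dimensions the Ricci tensor determines the curvature. By Eq.~(\ref{field}) the sectional curvatures lie between $-1-|\omega|^2$ and $-1+|\omega|^2$, hence in $[-3,1]$. So $\exp_z$ is a local diffeomorphism on the ball of radius $2$ in the tangent space.

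Pull $h$ and $\omega$ back to this ball. The pulled-back metric has bounded curvature, and the origin has no cut points. By the theorem of Jost and Karcher \cite{JK}, there are harmonic coordinates on a ball of universal radius $r_0<1$ about the origin, in which $h_{ij}$ is uniformly positive definite and uniformly bounded in $C^{1,1/2}$. Write $\omega=d\psi$ there, with $\psi(0)=0$. The field equations become the elliptic system
\begin{equation}
h^{kl}\partial_k\partial_l\psi=0\,,\qquad
h^{kl}\partial_k\partial_lh_{ij}=Q_{ij}(h,\partial h)+4h_{ij}-4\,\partial_i\psi\,\partial_j\psi\,,
\end{equation}
where $Q$ is quadratic in $\partial h$. Schauder estimates give universal bounds for all derivatives of $h_{ij}$ and $\psi$ on a smaller coordinate ball of fixed size.

Suppose that the claim fails for $a=1/j$, for every $j\geq2$. A subsequence of the corresponding solutions converges smoothly on this ball to a solution of Eq.~(\ref{field}) with $\rho\geq0$. As shown above, the limiting density is positive somewhere. So there is $a_0>0$ such that, for all large $j$ in the subsequence, $\rho\geq a_0$ on a relatively compact metric ball of radius $a_0$. The local isometry $\exp_z$ maps this ball onto a ball $B(z_1,a_0)$ with $z_1\in B(z,1)$. This is a contradiction once $1/j<a_0$.

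\subsubsection{The Laplacian of the travel time}

Let $x,z\in\Sigma$ and $2\ell<\min\{R(z),\dist(x,z)\}$. Section \ref{sec:fastest} provides a unit-speed fastest path $\sigma:[-\ell,\ell]\to\Sigma$ ending at $z$. By Eq.~(\ref{chain}) and the triangle inequality,
\begin{equation}
d(x,z)=d(x,\sigma(0))+T\big[\sigma|_{[0,\ell]}\big]\,.
\end{equation}
Consider the future light cone of the event over $\sigma(0)$ with time coordinate $d(x,\sigma(0))$. Its generator over $\sigma$ has no conjugate point in $(0,\ell]$. Near the end of that generator the cone is a smooth null hypersurface, transverse to $u$, and hence a graph $t=\varphi$. The function $\varphi$ is an upper support of $d(x,\cdot)$ at $z$.

The spacetime gradient of $\varphi-t$ is $u+n$ with $n=\nabla\varphi-A$. The spacetime volume element is $dt\,dV$, so the expansion is $\theta=\Delta\varphi-\dv A$. Equation (\ref{ray}) implies
\begin{equation}
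\frac{d}{ds}(s^2\theta)\leq2s\theta-\tfrac12s^2\theta^2-8\pi\rho s^2\leq2-8\pi\rho s^2\,.
\end{equation}
Integrating, we obtain at $z$
\begin{equation}
\Delta\varphi-\dv A\leq\frac2\ell-\frac{8\pi}{\ell^2}\int_0^\ell\rho(\sigma(s))\,s^2\,ds\,.
\label{future}
\end{equation}
Time reversal replaces $A$ by $-A$ and exchanges the arguments of $d$. Hence, if also $2\ell<\dist(z,y)$, the function $d(\cdot,y)$ has an upper support $\tilde\varphi$ at $z$ with
\begin{equation}
\Delta\tilde\varphi+\dv A\leq\frac2\ell\,.
\label{past}
\end{equation}
The terms $\dv A$ cancel in the sum of these two inequalities.

\subsubsection{The bound on the size}

With $a$ as in Section \ref{sec:density}, put $m=52/a^2$. Fix a universal number $\ell\geq4$ such that
\begin{equation}
4/\ell<\min\{a^2,\;52\,e^{-4m}\}\,.
\label{ell}
\end{equation}
We claim that $R\leq6\ell$ everywhere.

Suppose that $R(x)>6\ell$. As $\Sigma$ is non-compact, we can choose $y$ with $\dist(x,y)\geq6\ell$. Define
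\begin{equation}
w=d(x,\cdot)+d(\cdot,y)-d(x,y)\geq0\,.
\end{equation}
Each curve of a minimizing sequence from $x$ to $y$ crosses the compact sphere of radius $3\ell$ about $x$. At a limit $z$ of the crossing points, $w(z)=0$.

Since $R(z)>3\ell$, there is $z_1\in B(z,1)$ with $\rho\geq a$ on $B(z_1,a)$. Let $r=\dist(z_1,\cdot)$, and let ${\cal B}$ be the compact ball $r\leq2$. On ${\cal B}$, the function $R$ and the distances to $x$ and $y$ all exceed $3\ell-3>2\ell$. So Eqs.~(\ref{future}) and (\ref{past}) apply at every point of ${\cal B}$.

At a point with $r<a/2$, the last stretch of $\sigma$, of length $a/2$, lies in $B(z_1,a)$, and $s\geq\ell/2$ on it. The integral term in Eq.~(\ref{future}) is then at least $\pi a^2$. Therefore $w$ has upper supports satisfying
\begin{equation}
\Delta w\leq\frac4\ell\quad\hbox{on }{\cal B}\,,\qquad
\Delta w\leq\frac4\ell-\pi a^2\quad\hbox{for }r<\frac a2\,.
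\label{lapw}
\end{equation}

Compare $w$ with
\begin{equation}
\beta=a^2\left(e^{-m\cosh r}-e^{-m\cosh2}\right)\,,
\end{equation}
for which Eq.~(\ref{comparison}) gives
\begin{equation}
\Delta\beta\geq a^2m\,e^{-m\cosh r}\left(m\sinh^2r-3\cosh r\right)\,.
\end{equation}
For $a/2\leq r\leq2$ we have $m\sinh^2r\geq13$ and $\cosh r<4$, so $\Delta\beta\geq52e^{-4m}$. For $r<a/2$, the inequality $\tau e^{-\tau}\leq1/e$ gives $\Delta\beta\geq-3a^2/e>-2a^2$.

By Eqs.~(\ref{ell}) and (\ref{lapw}), $w-\beta$ has an upper support with strictly negative Laplacian at every point with $r<2$. It cannot have a local minimum at such a point. But $w-\beta\geq0$ where $r=2$, while $(w-\beta)(z)=-\beta(z)<0$. This contradiction proves that $R\leq6\ell$.

Together with Eq.~(\ref{omegabound}), this shows that every chronological rigid dust spacetime satisfies
\begin{equation}
|\omega|R\leq C=\sqrt{36\ell^2+3}\,,
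\end{equation}
and Theorem 1 is proved.

\section{Complete solutions generating CTCs}

To prove Theorem 2, suppose again that the spacetime is chronological and $\omega\not\equiv0$. By Theorem 1, $h$ is incomplete, so $R$ is finite everywhere. This already rules out full geodesic completeness. We now rule out $(i)$ and $(ii)$.

\subsection{Geodesics of a given speed}

Assume that the geodesics of speed $v\geq1$ are complete, and put $\lambda=1/v$. The functional
\begin{equation}
T_\lambda[\gamma]=\len\gamma+\lambda\int_\gamma A=(1-\lambda)\len\gamma+\lambda T[\gamma]
\end{equation}
is non-negative on loops. It is the travel time for the metric (\ref{metric}) with $A$ replaced by $\lambda A$, so the limit argument (\ref{chain}) applies to it. Its unit-speed minimizers solve Eq.~(\ref{geodesic}) with $E=\lambda$.

Fix $x$ and $L>0$. Let ${\cal K}_L$ be the set swept out, up to length $L$, by the unit-speed solutions of this equation which start at $x$. By completeness it is compact. Let $y\notin{\cal K}_L$, and choose a compact neighborhood ${\cal K}'$ of ${\cal K}_L$ which omits $y$.

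Cut each curve of a $T_\lambda$-minimizing sequence from $x$ to $y$ when it reaches length $L$ or meets $\partial{\cal K}'$, whichever happens first. A subsequence of the initial pieces converges to a minimizer of length at most $L$. This minimizer lies in ${\cal K}_L$, away from $\partial{\cal K}'$. So the cuts eventually occur at length $L$. {\it The curves of the subsequence thus have length at least $L$, and there is a minimizer of length $L$.}

Suppose that $\lambda<1$. Let $\gamma$ be any curve from $x$ to $y$, and $\bar\gamma$ its reverse. Since $T[\gamma]+T[\bar\gamma]=2\len\gamma$ and $T[\bar\gamma]\geq d(y,x)\geq-d(x,y)$, we have $T[\gamma]\leq d(x,y)+2\len\gamma$. Therefore
\begin{equation}
(1-\lambda)L+\lambda\,d(x,y)\leq\inf T_\lambda\leq(1+\lambda)\len\gamma+\lambda\,d(x,y)\,.
\end{equation}
Every $y\notin{\cal K}_L$ thus has $\dist(x,y)\geq L(1-\lambda)/(1+\lambda)$. As $L$ is arbitrary, all balls are relatively compact and $h$ is complete. This contradiction proves case $(i)$.

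\subsection{Null geodesics}

If $\lambda=1$, the preceding construction gives fastest paths of every length, since $\Sigma$ is non-compact. When $\inf\rho>0$ this contradicts Eq.~(\ref{myers}).

Suppose instead that $\rho$ is bounded on the ball $B(x,R)$, where $R=R(x)$. By Eq.~(\ref{field}), $\omega$ and the curvature of $h$ are bounded there. By the Hessian comparison theorem, $r=\dist(x,\cdot)$ has upper supports with Hessian uniformly bounded above on the shell $R/2<r<R$. In view of Eq.~(\ref{geodesic}), there is $c>0$ such that $r(s)-cs^2/2$ is concave along every projected null geodesic in the shell.

Take $z$ with $3R/4<r(z)<R$. Send a light ray from $z$ in the direction of a shortest geodesic to $x$. For $s\leq s_0=\min\{1/c,R/4\}$ it satisfies
\begin{equation}
r(z)-s\leq r(s)\leq r(z)-s+\tfrac12cs^2\leq r(z)-\tfrac12s\,,
\end{equation}
and in particular stays in the shell. So $z$ is joined to the compact ball $r\leq R-s_0/2$ by a projected null geodesic of length $s_0$. By null completeness, all such points lie in one compact set.

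Thus $B(x,R)$ is relatively compact. The geodesics of $h$ from $x$ then extend a uniform distance beyond $R$, contrary to the definition of $R$. This completes the proof of Theorem 2.

The last argument may also be read as a singularity theorem. {\it A chronological spacetime filled with rigidly rotating dust is null geodesically incomplete, or its density is unbounded within a finite distance of each particle.}

\section{Complete rotating solutions without CTCs}

Three examples show that the hypotheses of Theorem 2 on the density, the flow and the dimension are needed. In the first and third, $h$ is complete and $|A|<1$. These spacetimes are therefore geodesically complete, and $t$ is a time function.

\subsection{Negative density}

For $\Lambda=-1$ and $0<q<1/3$, take the three-dimensional Janus metric \cite{Janus} in Riemannian signature, with
\begin{equation}
h=dr^2+b(r)^2\,\frac{dx^2+dy^2}{y^2}\,,\qquad A=2q\,\frac{dx}{y}\,,\qquad
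b^2=\tfrac12\left(1+\sqrt{1-4q^2}\,\cosh2r\right)\,,
\end{equation}
where $r\in\mathbb{R}$ and $y>0$. Here $\omega=q\,dr/b^2$. The equation for $\Ric$ reduces to $b'^2=b^2-1+q^2/b^2$ and $b''=b-q^2/b^3$, both of which hold. Moreover $|A|=2q/b<1$. The density $4\pi\rho=2q^2/b^4-1$ is negative.

\subsection{Shearing dust}

The finite rotating universe of Ozsv\'ath and Sch\"ucking \cite{OS} is a complete dust solution with positive density and no CTCs. Its flow has shear, and so is not rigid.

\subsection{Five dimensions}

The following is a metric of the G\"odel type studied in Ref.~\cite{Gurses}. Let $h$ be the complete Ricci-flat Taub--NUT metric, and put
\begin{equation}
h=U\,d{\bf x}^2+U^{-1}(d\tau+\eta)^2\,,\qquad U=1+\frac{1}{|{\bf x}|}\,,\qquad d\eta=*_3dU\,,\qquad
A=\epsilon\,U^{-1}(d\tau+\eta)\,,
\end{equation}
with $0<\epsilon<1$. Then $|A|<\epsilon$. The form $F=dA$ is nonzero and self-dual for one orientation. It is therefore co-closed, and $F_{ik}F_j{}^k=\frac14F_{kl}F^{kl}h_{ij}$. Equation (\ref{KK}) holds in any dimension, and gives
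\begin{equation}
G_{\mu\nu}=\tfrac38F_{kl}F^{kl}\,u_\mu u_\nu\,.
\end{equation}
This is a complete, chronological universe of rigidly rotating dust with positive density.

\section{Discussion}

The CTCs of van Stockum and G\"odel are instances of a general property of the four-dimensional field equations. No choice of density profile, spatial topology or cosmological constant gives a geodesically complete universe of rigidly rotating dust which respects chronology.

The bound $|\omega|R\leq C$ has two different origins. For $\Lambda\geq0$, the field equations on $\Sigma$ alone give $|\omega|R\leq\sqrt3$, and the information on causality is contained in Theorem 2 and in the criterion (\ref{criterion}). For $\Lambda<0$ arbitrarily large bodies exist, and chronology is what limits them. Every body which contains a ball of radius greater than $6\ell/\sqrt{-\Lambda}$ has CTCs, whatever its shape and its surroundings.

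Two points remain unresolved. First, the constant $a$ comes from a compactness argument, so we have no numerical value of $C$ when $\rho+\Lambda/8\pi$ takes negative values. We also make no claim that $\sqrt{2\pi^2+3}$ is optimal. Second, we have not shown that null completeness alone always forces CTCs. It does for $\Lambda>0$, where $4\pi\rho\geq\Lambda$. For $\Lambda\leq0$, a chronological exception would need a density with infimum zero which also diverges at a finite distance.

Finally, these results concern CTCs within the dust, in spacetimes where the rotation has been present for all time. They do not address CTCs confined to a vacuum exterior, such as those outside a van Stockum cylinder with $1/2<\omega_0r<1$ at its surface \cite{Tipler}, or the construction of a time machine from regular initial data.

\begin{thebibliography}{99}

\bibitem{Lanczos} K. Lanczos, Z. Phys. {\bf 21}, 73 (1924).

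\bibitem{Stockum} W. J. van Stockum, Proc. R. Soc. Edinburgh {\bf 57}, 135 (1937).

\bibitem{Tipler} F. J. Tipler, Phys. Rev. D {\bf 9}, 2203 (1974).

\bibitem{Godel} K. G\"odel, Rev. Mod. Phys. {\bf 21}, 447 (1949).

\bibitem{Lobo} F. S. N. Lobo, ``Closed timelike curves and causality violation,'' arXiv:1008.1127.

\bibitem{Collas} P. Collas and D. Klein, ``Causality violating geodesics in Bonnor's rotating dust metric,'' arXiv:0811.2468.

\bibitem{Raeymaekers} J. Raeymaekers, ``Chronology protection in stationary three-dimensional spacetimes,'' arXiv:1106.5098.

\bibitem{Stephani} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Theorem 21.1.

\bibitem{Harris2} S. G. Harris, ``Static- and stationary-complete spacetimes: algebraic and causal structures,'' arXiv:1412.7742.

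\bibitem{GH} D. Garfinkle and S. G. Harris, ``Ricci fall-off in static, globally hyperbolic, non-singular spacetimes,'' arXiv:gr-qc/9511050; see also Class. Quantum Grav. {\bf 14}, 139 (1997).

\bibitem{Minguzzi} E. Minguzzi, ``Chronological spacetimes without lightlike lines are stably causal,'' arXiv:0806.0153.

\bibitem{Ellis} G. F. R. Ellis, J. Math. Phys. {\bf 8}, 1171 (1967).

\bibitem{CG} J. Cheeger and D. Gromoll, J. Differential Geom. {\bf 6}, 119 (1971).

\bibitem{Galloway} G. J. Galloway, Ann. Henri Poincar\'e {\bf 1}, 543 (2000).

\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).

\bibitem{Harris1} S. G. Harris, Class. Quantum Grav. {\bf 9}, 1823 (1992).

\bibitem{Calabi} E. Calabi, Duke Math. J. {\bf 25}, 45 (1958).

\bibitem{Anderson} M. T. Anderson, Ann. Henri Poincar\'e {\bf 1}, 977 (2000).

\bibitem{Chen} B.-L. Chen, ``On stationary solutions to the vacuum Einstein field equations,'' arXiv:1606.00543.

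\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).

\bibitem{WE} H. D. Wahlquist and F. B. Estabrook, ``Rigid motions in Einstein spaces,'' J. Math. Phys. {\bf 7}, 894 (1966).

\bibitem{JK} J. Jost and H. Karcher, Manuscripta Math. {\bf 40}, 27 (1982).

\bibitem{Janus} D. Bak, M. Gutperle and S. Hirano, JHEP {\bf 02}, 068 (2007).

\bibitem{OS} I. Ozsv\'ath and E. L. Sch\"ucking, Ann. Phys. (N.Y.) {\bf 55}, 166 (1969).

\bibitem{Gurses} M. G\"urses, A. Karasu and \"O. Sar{\i}o\u{g}lu, ``G\"odel-type metrics in various dimensions,'' arXiv:hep-th/0312290.

\end{thebibliography}

\end{document}
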